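\documentclass[12pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{{\mathcal M}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\bb}{{\mathfrak b}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\title{\bf Infinitely many solutions of the scalar field equation for all small wells and barriers\thanks{{\em MSC2020:} Primary 35J61, 35P30, Secondary 35J20, 35Q55
\newline \indent\; {\em Key Words and Phrases:} scalar field equation, nonsymmetric potential, infinitely many sign-changing solutions, multi-bump solutions, self-stressed networks}}
\author{Claude}
\date{Autonomous unpublished manuscript}

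\begin{document}

\maketitle

\begin{abstract}
We show that the scalar field equation in $\R^N$, $N \ge 3$, has infinitely many sign-changing solutions whenever the potential stays on one side of its limit at infinity and is close to that limit in a local $L^q$ norm. The required closeness does not depend on the shape of the potential. No symmetry, no regularity, and no upper or lower bound on the rate of convergence is assumed. In particular, every bounded potential of one sign that vanishes at infinity carries infinitely many standing waves at each large frequency. The proof assembles positive and negative bumps into elastic units that can be bonded to each other, and minimizes the energy over both the positions of the units and the pattern of the bonds.
\end{abstract}

\section{Introduction}

This paper is concerned with the number of solutions of the scalar field equation
\begin{equation} \label{1.1}
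- \Delta u + V(x)\, u = \lambda\, |u|^{p-2}\, u, \quad u \in H^1(\R^N).
\end{equation}
Here $N \ge 3$, $2 < p < 2^\ast = 2N/(N-2)$, and the potential $V \in L^\infty(\R^N)$ has a limit
\begin{equation} \label{1.2}
\lim_{|x| \to \infty} V(x) = V^\infty > 0.
\end{equation}
We set $W = V^\infty - V$, and call $V$ a {\em well} if $W \ge 0$ and a {\em barrier} if $W \le 0$. Eigenfunctions are normalized to lie on $\M = \{u \in H^1(\R^N) : |u|_p = 1\}$, where $|\cdot|_p$ is the $L^p$ norm. They are the critical points of $\int |\nabla u|^2 + V u^2$ on $\M$. On a bounded domain, minimax theory gives infinitely many of them. In $\R^N$ mass can escape to infinity, and a basic question is whether this conclusion survives.

A positive solution exists for wells by the work of Lions \cite{Li}, and for rapidly decaying barriers by that of Bahri and Li \cite{BaLi} and Bahri and Lions \cite{BaL}. For radial $V$ there are infinitely many solutions, since compactness is restored in the class of radial functions (see Strauss \cite{St} and Berestycki and Lions \cite{BeL}).

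For nonsymmetric wells, Clapp and Weth \cite{CW} found $N/2 + 1$ pairs of solutions under a slow decay condition. Perera \cite{Pe} found $N - 1$ pairs, assuming that
\begin{equation} \label{1.3}
|W|_{p/(p-2)} < \big(2^{(p-2)/p} - 1\big)\, \lambda_1^\infty, \qquad W(x) \ge c_0\, e^{- a\, |x|},
\end{equation}
where $c_0 > 0$, $0 < a < 2 \sqrt{V^\infty}$, and $\lambda_1^\infty$ is the least eigenvalue for the constant potential $V^\infty$. Infinitely many solutions were obtained by Cerami, Devillanova, and Solimini \cite{CDS}. They require that, near infinity, the radial derivative of $V$ be positive, decay more slowly than any exponential, and control the tangential derivatives. As far as we know, no published result gives infinitely many solutions for general wells, however shallow, without such conditions.

More is known when $V$ approaches its limit from above. Cerami, Passaseo, and Solimini \cite{CPS} proved that there are infinitely many positive solutions if $W$ is small in a local norm and $- W(x)\, e^{a |x|} \to \infty$ for some $a < \sqrt{V^\infty}$ (see also Ao and Wei \cite{AW}). Smallness has been traded for symmetry or asymptotic regularity of $V$ in \cite{WY,DWY,MP,HLWW}, and for the presence of large dips in \cite{CMP}.

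Here we obtain infinitely many solutions for all small wells and all small barriers. Let
\[
q = \frac{p}{p-2} > \frac{N}{2}, \qquad [W] = \sup_{x \in \R^N}\, |W|_{L^q(B_1(x))}.
\]

\begin{theorem} \label{T1}
Let $N \ge 3$, $p \in (2,2^\ast)$, and $V^\infty > 0$. There are constants $\varepsilon, C > 0$, depending only on $N$, $p$, and $V^\infty$, with the following property. If $V \in L^\infty(\R^N)$ satisfies \eqref{1.2}, $W$ does not change sign, and $[W] \le \varepsilon$, then for every $k \ge 1$ the equation \eqref{1.1} has a sign-changing eigenfunction on $\M$ whose eigenvalue satisfies
\[
C^{-1}\, k^{(p-2)/p} \le \lambda \le C\, k^{(p-2)/p}.
\]
In particular, \eqref{1.1} has infinitely many pairs of eigenfunctions on $\M$.
\end{theorem}

Since $[W] \le |W|_{p/(p-2)}$, Theorem \ref{T1} turns the $N - 1$ pairs of \cite{Pe} into infinitely many when this norm is small. It also dispenses with the lower bound in \eqref{1.3} and with the integrability of $W$. The function $W$ may be discontinuous, may vanish on large sets, and may decay arbitrarily slowly in some directions and arbitrarily fast in others. For barriers, the theorem removes the slow decay condition of \cite{CPS,AW}, although our solutions change sign. We stress that $\varepsilon$ is not explicit, so we do not cover the whole range in \eqref{1.3}. Nor do we treat large or sign-changing $W$ at a given $V^\infty$. Smallness can, however, be expressed as a condition on the frequency of a standing wave.

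\begin{theorem} \label{T2}
Let $N \ge 3$ and $p \in (2,2^\ast)$. There is a constant $C = C(N,p)$ such that, if $W \in L^\infty(\R^N)$ does not change sign and tends to zero at infinity, then
\[
- \Delta u - W(x)\, u + \omega\, u = |u|^{p-2}\, u, \quad u \in H^1(\R^N)
\]
has an unbounded sequence of sign-changing solutions for every $\omega > C\, |W|_\infty$.
\end{theorem}

Our solutions are sums of many positive and negative bumps. The force of the potential on one bump is small, but these forces add up, and the total potential energy is not small. So perturbation arguments are not uniform in the number of bumps. In \cite{CPS,AW} this is overcome by maximizing over the positions of positive bumps, but a well pushes such maximizers to infinity. Minimizing does not work directly either, since bumps of the same sign attract each other and merge. We therefore build, out of bumps, springs that have a stable rest length, and out of these springs, nearly rigid units that can be bonded together. After a second reduction we minimize over the positions of the units and over all patterns of bonds, with a small artificial reward for each bond. The reward does not affect the equation, but it keeps the minimizer away from all the constraints.

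The reduction with constants independent of the number of bumps, and the use of comparison configurations with a bump removed, follow \cite{CPS,AW}. Networks of attracting and repelling chains of bumps in equilibrium are due to Musso, Pacard, and Wei \cite{MPW} and Ao, Musso, Pacard, and Wei \cite{AMPW}, who treated constant potentials. The wheel used below is a variant of the polygon in \cite{MPW}, whose nondegeneracy was proved in \cite{AMW}. The final minimization resembles the sticky disk model of Heitmann and Radin \cite{HR}.

\section{Preliminaries}

By scaling we may assume that $V^\infty = 1$. Let $f(u) = |u|^{p-2}\, u$. We look for solutions of
\begin{equation} \label{2.1}
S(u) := - \Delta u + u - W u - f(u) = 0,
\end{equation}
that is, for critical points of $E(u) = \int \frac12\, (|\nabla u|^2 + u^2 - W u^2) - \frac1p\, |u|^p$. A solution $u \ne 0$ gives the eigenfunction $u/|u|_p$, with eigenvalue $|u|_p^{p-2}$. Put $\varsigma = 1$ if $W \ge 0$, and $\varsigma = -1$ otherwise.

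The construction depends on a large number $d$, which will be chosen in terms of $N$ and $p$ only. All statements below are for large $d$, and we assume throughout that
\[
[W] \le e^{-2d}.
\]
The letters $c, C$ denote positive constants that depend only on $N$ and $p$, and $a \lesssim b$ means $a \le d^C\, b$. In particular, no constant depends on the number of bumps. Set
\[
\alpha = \min\, \{p - 2,1\}, \qquad \theta = \alpha/20, \qquad \varrho = e^{-(1 + \alpha)\, d/2}, \qquad \delta = e^{-(1 + 2 \theta)\, d}.
\]

Let $w$ be the positive radial solution of $- \Delta w + w = w^{p-1}$ in $H^1(\R^N)$, and let $E_0 = (\frac12 - \frac1p)\, |w|_p^p$. It is known that $w \le C e^{-|x|}$, that $|\nabla w| \le C w$, and that the bounded solutions of $- \Delta \phi + \phi = f'(w)\, \phi$ are spanned by the $\partial_j w$ (see \cite{Kw,NT}). Let $G$ be the decaying fundamental solution of $- \Delta + 1$. The mean value property of this operator, applied to $w = G \ast w^{p-1}$, gives
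\begin{equation} \label{2.2}
w = C_0\, G + O(e^{-(p-1)\, |x|}) \quad \text{as } |x| \to \infty,
\end{equation}
together with two derivatives, where $C_0 = \int w^{p-1} e^{x_1}$. Put $\Psi(|z|) = C_0^2\, G(z)$. Splitting the following integral at $|x| = |z|/2$ and using the same property, we get
\begin{equation} \label{2.3}
I(z) := \int w(x)^{p-1}\, w(x - z)\, dx = \Psi(|z|) + O(e^{-(1 + \alpha/4)\, |z|}).
\end{equation}
The function $\psi = - \Psi'$ is positive, and the asymptotics of Bessel functions give
\begin{equation} \label{2.4}
\kappa(r) := - \frac{r\, \psi'(r)}{\psi(r)} = r + \frac{N-1}{2} + O(1/r).
\end{equation}

A {\em configuration} is a finite family $y = (y_i)$ of points with $|y_i - y_j| > d - 1$ for $i \ne j$, carrying signs $\sigma_i = \pm 1$. Fix a radially nonincreasing $\zeta \in C^\infty_0(B_1)$, $\zeta \ne 0$, and write
\[
U_i = \sigma_i\, w(\cdot - y_i), \qquad U = \sum U_i, \qquad Z_i = \nabla \zeta(\cdot - y_i).
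\]
Note that $\int \nabla \zeta \otimes \nabla w$ is a positive multiple of the identity. A {\em weight} is a function $h$ with Lipschitz constant at most $1/d$. For functions $\phi, g$ and for families $b = (b_i)$ of vectors, let
\begin{gather*}
\|\phi\|_{X,h} = \sup_x\, e^{h(x)}\, \|\phi\|_{W^{2,q}(B_1(x))}, \qquad \|g\|_{Y,h} = \sup_x\, e^{h(x)}\, |g|_{L^q(B_1(x))},\\
\|b\|_h = \max_i\, e^{h(y_i)}\, |b_i|.
\end{gather*}
For $h = 0$ these norms define spaces $X$ and $Y$. Locally $W^{2,q} \subset L^\infty \cap W^{1,N}$, since $q > N/2$.

\begin{lemma} \label{L1}
Let $\|a - f'(U)\|_Y \le 1/d$. For all $g \in Y$ and $b_i \in \R^N$, the problem
\[
- \Delta \phi + \phi - a\, \phi = g + \sum \Lambda_i \cdot Z_i, \qquad \int \phi\, Z_i = b_i
\]
has a unique solution $\phi \in X$, $\Lambda_i \in \R^N$. For every weight $h$,
\[
\|\phi\|_{X,h} + \|\Lambda\|_h \le C\, (\|g\|_{Y,h} + \|b\|_h).
\]
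\end{lemma}

\begin{proof}
First let $a = f'(U)$ and $h = 0$. If the estimate fails, then by interior estimates there are solutions with $d \to \infty$, $|\phi|_\infty + \max |\Lambda_i| = 1$, and data tending to zero. Translate to a point where $|\phi|$ or $|\Lambda_i|$ is at least $1/3$, and pass to the limit. We obtain either a nonzero bounded solution of $- \Delta \phi + \phi = 0$, which is impossible, or a nonzero bounded pair $(\phi,\Lambda)$ with
\[
- \Delta \phi + \phi - f'(w)\, \phi = \Lambda \cdot \nabla \zeta, \qquad \int \phi\, \nabla \zeta = 0.
\]
Testing with $\nabla w$ gives $\Lambda = 0$, and then nondegeneracy gives $\phi = 0$, a contradiction. Existence follows from the Fredholm alternative.

For a general weight, we may truncate and mollify $h$ so that it is bounded and $|\nabla h| + |D^2 h| \le C/d$. Conjugating by $e^h$ and replacing $f'(U)$ by $a$ then change the operator by $O(1/d)$.
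\end{proof}

\begin{lemma} \label{L2}
For each configuration there is a function $u_y = U + \phi_y \in H^1(\R^N)$, depending in a $C^1$ way on $y$, such that
\begin{equation} \label{2.5}
S(u_y) = \sum \Lambda_i \cdot Z_i, \qquad \int u_y\, Z_i = 0.
\end{equation}
It has the following properties.
\begin{enumerate}
\item $\|\phi_y\|_X \lesssim \varrho$. The derivative $\dot \phi$ of $\phi_y$ in a direction $\dot y$ satisfies $\|\dot \phi\|_{X,h} \lesssim \varrho\, \|\dot y\|_h$ for every weight $h$.
\item If $y'$ is obtained from $y$ by deleting some or all of its points, then
\[
\|\phi_y - \phi_{y'}\|_{W^{2,q}(B_1(x))} \le C\, e^{- \dist(x,y \setminus y')/d}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Given $x$, let $y_i$ be the nearest point of $y$. Let $r_1 \le r_2$ be the two smallest distances from $x$ to points of $y$, truncated at $2d$. Then $r_1 + r_2 \ge d - 1$, and at $x$ we have
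\begin{equation} \label{2.6}
|U_i| \le C e^{-r_1}, \qquad \sum_{j \ne i} |U_j| \lesssim e^{-r_2} \le C e^{-d/2}, \qquad e^{- \alpha r_1 - r_2} \le C \varrho.
\end{equation}
So $|f(U) - \sum f(U_j)| \lesssim \varrho$, and hence $\|S(U)\|_Y \lesssim \varrho$. Also $|\int U Z_j| \lesssim \varrho$ for all $j$. Since $f'$ is locally H\"older continuous, Lemma \ref{L1} and the contraction principle give a solution of \eqref{2.5} with $\|\phi\|_X + \max |\Lambda_j| \lesssim \varrho$. It is $C^1$ in $y$ by the implicit function theorem.

Differentiating \eqref{2.5} shows that $(\dot \phi,\dot \Lambda)$ solves the problem in Lemma \ref{L1} with $a = f'(u) + W$ and
\begin{gather*}
g = \sum_j \big(f'(u) + W - f'(U_j)\big)\, \dot U_j + \sum_j \Lambda_j \cdot \dot Z_j,\\
b_j = - \int (\dot U - \dot U_j)\, Z_j - \int (u - U_j)\, \dot Z_j.
\end{gather*}
We have $|\dot U_j| \le C\, |U_j|\, |\dot y_j|$, and
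\[
|f'(s + t) - f'(s)|\, |s| \le C\, (|s| + |t|)^{p-2} \min\, \{|s|,|t|\}.
\]
Take $s = U_j$ and $t = u - U_j$, and use \eqref{2.6}. Since $h$ varies by $O(1)$ over distances $O(d)$, we get $\|g\|_{Y,h} + \|b\|_h \lesssim \varrho\, \|\dot y\|_h$. This proves (i).

For (ii), subtract the equations for $y$ and $y'$. Then $\phi_y - \phi_{y'}$ solves the problem in Lemma \ref{L1} for the configuration $y$, with
\[
a = W + \int_0^1 f'(U + \phi_{y'} + t\, (\phi_y - \phi_{y'}))\, dt.
\]
The data satisfy $|g| \le C\, (1 + |W|) \sum_{y_j \notin y'} |U_j|$ and $|b_i| \le C e^{- \dist(y_i,y \setminus y')/2}$. Now take $h = \dist(\cdot,y \setminus y')/d$. The case $y' = \emptyset$ shows that $u_y$ decays exponentially, and so does its derivative in $y$ by (i). Hence $y \mapsto u_y$ is also $C^1$ into $H^1(\R^N)$.
\end{proof}

Let
\[
F(y) = E(u_y), \qquad F_0(y) = - \sum_{i < j} \sigma_i\, \sigma_j\, \Psi(|y_i - y_j|).
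\]

\begin{lemma} \label{L3}
The function $F$ is $C^2$, and $u_y$ solves \eqref{2.1} if $\nabla F(y) = 0$. Moreover:
\begin{enumerate}
\item $\|\nabla (F - F_0)\|_0 \lesssim \delta$, and $\|D^2 (F - F_0)\, \dot y\|_h \lesssim \delta\, \|\dot y\|_h$ for every weight $h$.
\item If $y_i \in y' \subset y$, then $|\nabla_i F(y) - \nabla_i F(y')| \lesssim e^{- \dist(y_i,y \setminus y')/d}$.
\item If $y$ has $m$ points, then $F(y) = m E_0 - \sum_{i < j} \sigma_i\, \sigma_j\, I(y_i - y_j) + \int \varpi_y$, where
\[
\varpi_y = \tfrac12\, (|\nabla \phi|^2 + \phi^2 - W u^2) - \Big[\tfrac1p\, |u|^p - \tfrac1p \sum |U_j|^p - \sum f(U_j)\, (u - U_j)\Big]
\]
satisfies $|\varpi_y|_{L^1(B_1(x))} \lesssim \delta$ for all $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiating the constraints in \eqref{2.5} gives $\nabla_i F = - \int (\Lambda_i \cdot Z_i)\, \nabla u$. The matrix $\int Z_i \otimes \nabla u$ is invertible, so $\nabla F = 0$ implies $\Lambda = 0$.

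Let $\chi_i(x) = \chi(|x - y_i| - d/2)$, where $\chi$ is a fixed smooth function equal to $1$ on $(- \infty,0]$ and to $0$ on $[1,\infty)$. Put $T(u) = \nabla u \otimes \nabla u - \frac12\, (|\nabla u|^2 + u^2)\, \mathrm{Id}$. Then
\begin{equation} \label{2.7}
\nabla_i F = - \int \chi_i\, S(u)\, \nabla u = - \int T(u)\, \nabla \chi_i - \frac1p \int |u|^p\, \nabla \chi_i + \int \chi_i\, W u\, \nabla u.
\end{equation}
Together with Lemma \ref{L2}, this shows that $F$ is $C^2$ and proves (ii).

Let $\Gamma = C_0 \sum \sigma_j\, G(\cdot - y_j)$. In the expansion of $\int T(\Gamma)\, \nabla \chi_i$, the term quadratic in $G(\cdot - y_i)$ vanishes by symmetry. The terms that do not contain $G(\cdot - y_i)$ vanish after integration by parts. The cross terms give
\[
\int T(\Gamma)\, \nabla \chi_i = C_0^2 \sum_{j \ne i} \sigma_i\, \sigma_j\, \nabla G(y_i - y_j) = - \nabla_i F_0.
\]
On the support of $\nabla \chi_i$ we have $|\Gamma| + |\nabla \Gamma| \lesssim e^{-d/2}$. By \eqref{2.2} and Lemma \ref{L2}(i), $u - \Gamma$ is $\lesssim \varrho$ there, in $H^1$ and in $L^\infty$. The same bounds, multiplied by $e^{-h(y_i)}\, \|\dot y\|_h$, hold for the derivatives in the direction $\dot y$. Now (i) follows from \eqref{2.7}, since $e^{-d/2} \varrho$, $e^{-pd/2}$, and $[W]$ are all at most $\delta$.

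The identity in (iii) follows by expanding $E(U + \phi)$ and using the equation for $U_j$. In the notation of \eqref{2.6}, the square bracket is at most
\[
C\, (|U_i| + |u - U_i|)^{p-2}\, (u - U_i)^2 + C \sum_{j \ne i} |U_j|^{p-1}\, (|u| + |U_j|) \lesssim e^{-d/2} \varrho.
\]
The other terms of $\varpi_y$ have local $L^1$ norm $\lesssim \varrho^2 + [W]$.
\end{proof}

Next we describe our configurations. A {\em chain} with $m$ links consists of $m + 1$ equally spaced points on a segment. It is {\em stretched} if all its signs are $+$. It is {\em compressed} if $m$ is even and the signs alternate, with $+$ at both ends. Consecutive points are said to be {\em linked}. The {\em link energy} of a union of chains is the part of $F_0$ that comes from linked pairs.

A chain whose links have length $r$ carries the tension $\omega = \psi(r)$ if it is stretched, and $\omega = - \psi(r)$ if it is compressed. Its interior points are in equilibrium. Each link contributes
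\begin{equation} \label{2.8}
\frac{\omega}{r}\, \big(|\xi^\perp|^2 - \kappa(r)\, |\xi^\parallel|^2\big)
\end{equation}
to the Hessian of the link energy. Here $\xi$ is the relative displacement of its two points, split into parts normal and parallel to the chain. So, with the ends fixed, the Hessian is a nonzero multiple of the discrete Dirichlet Laplacian in each coordinate, and its inverse is bounded by $C m^2 r/|\omega|$. Eliminating the interior points leaves the form \eqref{2.8} in the end points, with $\omega/r$ replaced by $\omega/(mr)$.

Let $z_j = e^{2 \pi i j/36}$ and $s = |z_1 - z_0| = 2 \sin 5^\circ$. A {\em wheel} is a subset of $\R^N$ similar to the plane graph with {\em inner sides} $[z_j,z_{j+1}]$, {\em outer sides} $[2z_j,2z_{j+1}]$, and {\em spokes} $[z_j,2z_j]$. Define $d_1$ by $\psi(d_1) = s\, \psi(d)$, so that $d_1 - d \to \log (1/s) > 0$ as $d \to \infty$. Given a large $d_0$, let $n = \lceil d_0^4 \rceil$. As $d$ runs through $[d_0,2d_0]$, the number $n d/(s\, d_1)$ varies by more than $1$. From now on $d$ is one of the arbitrarily large values for which this number is an integer. Then $n \asymp d^4$.

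The {\em discrete wheel} is obtained by scaling the graph by $nd/s$ and placing chains on its edges as follows:
\begin{itemize}
\item on each inner side, a stretched chain with $n$ links of length $d$;
\item on each outer side, a compressed chain with $2n$ links of length $d$;
\item on each spoke, a stretched chain with links of length $d_1$.
\end{itemize}

\begin{lemma} \label{L4}
The discrete wheel is a critical point of its link energy. The kernel of the Hessian consists of the infinitesimal rigid motions. On their orthogonal complement, the inverse of the Hessian has norm $\lesssim 1/\psi(d)$.
\end{lemma}

\begin{proof}
On the inner sides, outer sides, and spokes, the tensions are proportional to $\omega_e = 1, -1, s$, and the lengths to $L_e = s, 2s, 1$. These tensions balance at every vertex.

Eliminate the interior points of the chains. By \eqref{2.4}, what remains is $s\, \psi(d)/(nd)$ times the form $- \kappa(d)\, Q_0 + Q_1 + o(1)$ in the displacements of the $72$ vertices, where
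\[
Q_0 = \sum_e \frac{\omega_e}{L_e}\, |\xi_e^\parallel|^2, \qquad Q_1 = \sum_e \frac{\omega_e}{L_e}\, |\xi_e^\perp|^2 - s \log (1/s) \sum_{\text{spokes}} |\xi_e^\parallel|^2.
\]
The rigid motions lie in the kernels of all these forms. Since $\kappa(d) \to \infty$, it suffices to show that the restriction of $Q_1$ to $\ker Q_0$ has no other kernel.

A displacement lies in $\ker Q_0$ exactly when the tensions $\omega_e\, \xi_e^\parallel/L_e$ balance at every vertex. Each vertex has three pairwise nonparallel edges, so a balanced system of tensions is determined by its value on one edge. Hence $\xi_e^\parallel/L_e$ is constant. Thus $\ker Q_0$ is the sum of three subspaces: the dilations, the planar displacements with $\xi_e^\parallel = 0$ for all $e$, and the displacements normal to the plane. They are mutually orthogonal for $Q_1$. On the dilations $Q_1$ is negative.

Consider a planar displacement with $\xi_e^\parallel = 0$ for all $e$. Let $a_j, b_j, c_j$ be the angular velocities of the inner sides, the outer sides, and the spokes. Going around a quadrilateral gives
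\[
(2 b_j - a_j)\, (z_{j+1} - z_j) = c_{j+1}\, z_{j+1} - c_j\, z_j,
\]
so $c_j = c_{j+1} = 2 b_j - a_j$. After subtracting a rotation we have $c_j = 0$ for all $j$. Then $Q_1 = \frac{s}{2} \sum a_j^2$, which vanishes only for translations.

For each normal coordinate, on the $l$th Fourier mode in $j$, the form $Q_1$ has the matrix
\[
s \begin{pmatrix} 1 + x & -1\\ -1 & 1 - x/2 \end{pmatrix}, \qquad x = \frac{\sin^2 (\pi l/36)}{\sin^2 (\pi/36)}.
\]
Its determinant is $s^2 x\, (1 - x)/2$. So the kernel is three-dimensional and comes from $l = 0, \pm 1$. It therefore consists of the affine functions, which correspond to rigid motions.
\end{proof}

Wheels will be joined by much weaker springs. Define $D$, $D'$, and $\tau$ by
\[
D = (1 + \theta)\, d, \qquad \tau = \psi(D) = 2\, \psi(D').
\]
Then $D' - D \to \log 2$, and $\tau$ equals $e^{-(1 + \theta)\, d}$ up to a power of $d$.

A {\em bar} $\bb$ between two discrete wheels is attached at each end to three positive points of an outer side, spaced four links apart. It has an integer {\em rest length} $L^\ast \asymp d^5$, and it consists of three chains. The middle chain joins the two middle points and has $n_0$ links. The other two chains join the remaining points in pairs and have $n_1$ links each. Here $n_0$ and $n_1$ are the even integers nearest to $L^\ast/D$ and $L^\ast/D'$. If $\varsigma = 1$, the middle chain is stretched and the other two are compressed. If $\varsigma = -1$, it is the other way round. The {\em length} $L$ of the bar is that of its middle chain, and its {\em strain} is $t = L/L^\ast - 1$. Put
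\[
\beta_\bb(t) = L^\ast \left[\frac{2\, \Psi(D' (1 + t))}{D'} - \frac{\Psi(D\, (1 + t))}{D}\right], \qquad \E(\bb) = \varsigma \cdot (\text{link energy of } \bb) - \beta_\bb(0).
\]

\begin{lemma} \label{L5}
Let $|t| \le 1/d$. Then the links of $\bb$ have length $D + O(1)$, and $\E(\bb) \ge - C d\, \tau$. If $|t| = 1/d$, then $\E(\bb) \ge c\, d^3 \tau$. If $|L - L^\ast| \le 1$, then $\E(\bb) \le C d\, \tau$.
\end{lemma}

\begin{proof}
The lengths of the three chains differ from $L$ by at most $8d$, which gives the first claim. In the relevant range, the derivatives of $m \Psi(L/m)$ in $L$ and in $m$ are $O(\tau)$ and $O(d\, \tau)$. Hence $\E(\bb) = \beta_\bb(t) - \beta_\bb(0) + O(d\, \tau)$. Now
\[
\beta_\bb'(t) = L^\ast \big[\psi(D\, (1 + t)) - 2\, \psi(D' (1 + t))\big].
\]
Both terms in the bracket are comparable to $\tau$. The logarithm of their ratio vanishes at $t = 0$, and by \eqref{2.4} its derivative is
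\[
\frac{\kappa(D' (1 + t)) - \kappa(D\, (1 + t))}{1 + t} = \log 2 + o(1).
\]
So $\beta_\bb(t) - \beta_\bb(0) \asymp d^5 \tau\, t^2$, and the remaining claims follow.
\end{proof}

The next lemma is purely geometric and does not involve $d$. A {\em frame} is a finite family of disjoint congruent wheels, together with finitely many segments, called {\em rods}. Each rod joins interior points of outer sides of two different wheels. A frame is {\em regular} if its rods are pairwise disjoint, meet the wheels only at their end points, and make angles greater than $75^\circ$ with the sides on which they end.

A frame is {\em rigid} if it has the following property. Suppose that each wheel is moved by its own isometry, and that the lengths of the rods change by at most $\eta \le 1$. Then there is a single isometry that agrees with all these motions up to $C \eta$ on the wheels.

\begin{lemma} \label{L6}
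There is a regular rigid frame $H$ in the unit ball, whose wheel centers affinely span $\R^N$, with the following property. Let $g$ be an isometry with $100 \le |g(0)| \le 101$, and let $\nu = g(0)/|g(0)|$. Then one can add rods between $H$ and $gH$, lying in the convex hull of $B_{1/10}(\nu/2) \cup B_{1/10}(g(0) - \nu/2)$, so that the resulting frame is regular and rigid.

Only finitely many patterns of end points on $H \times H$ are needed. The rigidity constant, and the positive distances between disjoint edges and rods, are uniform in $g$.
\end{lemma}

\begin{proof}
Let $A, A'$ be outer sides of different wheels in a regular frame. Suppose that they lie on skew lines, and that all segments from $A$ to $A'$ make angles greater than $75^\circ$ with both. The open segments joining interior points $a \in A$ and $a' \in A'$ smoothly foliate an open subset of a three-dimensional affine space. The frame is a finite union of segments, so for almost every $(a,a')$ the rod $[a,a']$ can be added without losing regularity. Hence we can add four rods whose pairs of end points determine every function on $A \times A'$ that is affine in each variable. We then say that $A$ and $A'$ are {\em tied}.

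The point of this is that, for isometries $g_1$ and $g_2$, the function
\begin{equation} \label{2.9}
(a,a') \mapsto |g_1 a - g_2 a'|^2 - |a - a'|^2
\end{equation}
is affine in each variable. So it is $O(\eta)$ on $A \times A'$ if it is $O(\eta)$ at the four rods.

Fix $\epsilon < 1/20$ so small that a regular simplex inscribed in a sphere of radius $1/20$ stays nondegenerate when its vertices are moved by at most $2\epsilon$. Place finitely many congruent wheels, of diameter less than $\epsilon$, in the unit ball so that:
\begin{itemize}
\item for every $x \in B_{3/4}$ and every direction $v$, some outer side lies in $B_\epsilon(x)$ and is within $1^\circ$ of $v$;
\item the distances between the wheels exceed $100$ times their diameter;
\item outer sides of different wheels lie on skew lines.
\end{itemize}
To do so, choose the centers first, then make the wheels small, and then move them into general position. The last step uses $N \ge 3$.

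Given two of these wheels, each has two adjacent outer sides that make angles of at least $80^\circ$ with the line of centers. Tie the four resulting pairs of sides. Doing this for all pairs of wheels defines $H$. Two adjacent sides affinely span the plane of their wheel. So, by \eqref{2.9}, all squared distances between points of the wheels change by $O(\eta)$ when the rods do. These points affinely span $\R^N$, so $H$ is rigid.

Given $g$, choose orthonormal vectors $v, v' \perp \nu$. Choose $N + 1$ outer sides of $H$ that are within $1^\circ$ of $v$ and within $\epsilon$ of the vertices of a regular simplex inscribed in $\partial B_{1/20}(\nu/2)$. Choose $N + 1$ outer sides of $gH$ in the same way, using $v'$ and the point $g(0) - \nu/2$. Each side of the first family is skew to each side of the second, and the angle condition holds. Tie all these pairs. Each family affinely spans $\R^N$. So rigidity follows from that of $H$ and $gH$, by \eqref{2.9}.

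The same pattern of end points works for all nearby $g$. Since $g$ ranges over a compact set, the last assertions follow.
\end{proof}

Let $\ell \asymp d^5$ be the factor that gives the wheels of $\ell H$ the size of the discrete wheel. We discretize the frames in Lemma \ref{L6}, scaled by $\ell$, as follows. Each wheel is replaced by a discrete wheel. Each rod is replaced by a bar, whose middle chain is attached at the positive points nearest to the ends of the rod. The outer attachment points are paired so that the two side directions, projected orthogonally to the rod, have nonnegative inner product.

We call a copy of the discretized $\ell H$ a {\em hub}. We call the family of bars that comes from the rods between $H$ and $gH$ a {\em bond}.

A {\em structure} $\Sigma$ consists of finitely many hubs, with bonds between some pairs of them, in which {\em each wheel is placed in $\R^N$ by its own isometry}. The {\em center} of a hub is a fixed affine combination of the centers of its wheels, chosen to equal $0$ for $H$. We require the following.
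\begin{itemize}
\item[(S1)] The rest length of a bar in a hub is the integer nearest to its length in the discretized $\ell H$. Each bond comes from some $g$ as in Lemma \ref{L6}, and its rest lengths are within $\ell\, d^{-1/2}$ of the lengths of the corresponding rods in $\ell\, (H \cup gH)$.
\item[(S2)] Every bar has strain $|t| \le 1/d$.
\item[(S3)] The centers of two hubs that are not bonded are at least $100\, \ell$ apart.
\end{itemize}
The list of bonded pairs, attachment points, and rest lengths is the {\em type} of $\Sigma$. For a given number of hubs there are finitely many types. Deleting hubs, together with their bonds, leaves a structure. Let $y^0$ be the set of all the points of the chains of $\Sigma$.

\begin{lemma} \label{L7}
In a structure, each hub is within $C \ell/d$ of an isometric copy of $\ell H$. All centers are at least $99\, \ell$ apart, and bonded centers are at most $102\, \ell$ apart. Points of $y^0$ that are not linked are at least $1.1\, d$ apart.
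\end{lemma}

\begin{proof}
By rigidity, (S1), and (S2), each hub is within $C \ell/d$ of an isometric copy of its model, and each bonded pair is within $C \ell\, d^{-1/2}$. This gives the first two claims.

Consider two segments $[a_1,a_2]$ and $[b_1,b_2]$ that join bonded centers and have no common end. For convex combinations,
\begin{align*}
\Big|\sum s_i\, a_i - \sum t_j\, b_j\Big|^2 & = \sum s_i\, t_j\, |a_i - b_j|^2 - s_1 s_2\, |a_1 - a_2|^2 - t_1 t_2\, |b_1 - b_2|^2\\
& \ge (99^2 - 102^2/2)\, \ell^2 > (60\, \ell)^2.
\end{align*}
The same bound holds if a segment is replaced by a single center. Two such segments with a common end make an angle greater than $55^\circ$, so the corresponding convex hulls in Lemma \ref{L6} are at least $\ell/5$ apart. Together with regularity, this shows that edges and rods that do not meet are at distance at least $c\, \ell$.

Chains that meet do so at angles of at least $70^\circ$, and $2 \sin 35^\circ > 1.1$. Finally, by the choice of the pairing, the three chains of a bar stay at least $4 d \sin 70^\circ/\sqrt{2} - o(d) > 2d$ apart.
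\end{proof}

In particular, $y^0$ is a configuration, and each hub has at most $C$ bonds. We now remove all the variables except the positions of the wheels. Let $\Xi$ be the space of displacements of $y^0$ whose restriction to each wheel is orthogonal to the infinitesimal rigid motions of that wheel. Set
\[
\mu = d^2\, \tau.
\]
This is the reward for a bond. It lies between the scales $d\, \tau$ and $d^3 \tau$ of Lemma \ref{L5}. Our theorems will be deduced from the next proposition.

\begin{proposition} \label{P}
Fix $K \ge 1$. If $d$ is large enough, then there is a function $\G$ on structures, continuous on each type, with the following properties.
\begin{enumerate}
\item Suppose that $\Sigma$ minimizes $\G$ within its type, and that the inequalities in {\em (S2)} and {\em (S3)} are strict. Then $u_y$ solves \eqref{2.1} for a configuration $y = y^0 + \xi$ with $\|\xi\|_0 \lesssim e^{- \theta d}$.
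\item We have
\[
\G(\Sigma) = \sum_\bb \E(\bb) - \mu \cdot \#\{\text{\em bonds}\} + \int \eta_\Sigma,
\]
where $\eta_\emptyset = 0$. If $\Sigma'$ is obtained from $\Sigma$ by deleting the hubs with centers in a set $P$, then
\begin{equation} \label{2.10}
\int_{B_\ell(x)} |\eta_\Sigma - \eta_{\Sigma'}| \le \tau\, e^{- K \dist(x,P)/\ell} \quad \forall x \in \R^N.
\end{equation}
\item Let $\G^\infty$ be the function $\G$ for $W = 0$, with the same $\varsigma$. Then $\G^\infty$ is translation invariant and $\G \le \G^\infty$. For a fixed number of hubs, $\G^\infty(\Sigma) - \G(\Sigma) \to 0$ as all the centers tend to infinity.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $F = F_w + F_b + R$, where $F_w$ and $F_b$ are the link energies of the wheels and of the bars. By Lemma \ref{L7}, near $y^0$ the remainder $R$ satisfies the bounds stated for $F - F_0$ in Lemma \ref{L3}(i).

For $\xi \in \Xi$, project $\nabla F(y^0 + \xi)$ orthogonally onto $\Xi$. Divide the components on the wheels by $\psi(d)$, and the other components by $\tau$. Call the result $\Phi(\xi)$. At $y^0$ we have $\nabla F_w = 0$, while $\nabla F_b$ is $O(\tau)$ at the attachment points and zero elsewhere. So
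\[
\|\Phi(0)\|_0 \lesssim \tau/\psi(d) + \delta/\tau \lesssim e^{- \theta d}.
\]

Let $\mathcal L$ be the operator on $\Xi$ whose rows on the wheels are those of $D^2 F_w(y^0)/\psi(d)$, and whose other rows are those of $D^2 F_b(y^0)/\tau$. It is block triangular. Its diagonal blocks belong to single wheels and to single chains with fixed ends, and they have diameter at most $C \ell$. Put $K' = 4K/\theta$. By Lemma \ref{L4} and \eqref{2.8}, $\|\mathcal L^{-1}\| \lesssim 1$ in the norm $\|\cdot\|_h$, for every $h$ with Lipschitz constant at most $K'/\ell$. In the same norms,
\[
\|D\Phi(\xi) - \mathcal L\| \lesssim e^{- \theta d} + \|\xi\|_0.
\]
So $\xi \mapsto \xi - \mathcal L^{-1} \Phi(\xi)$ maps the ball $\|\xi\|_0 \le e^{- \theta d/2}$ into itself, and is a contraction there, with constant $1/2$, in each of these norms. Its fixed point satisfies $\|\xi\|_0 \lesssim e^{- \theta d}$ and depends in a $C^1$ way on the isometries. Put $y = y^0 + \xi$, let $m$ be the number of points, and define
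\[
\G(\Sigma) = \varsigma\, \big(F(y) - m E_0 - F_w(y^0)\big) - \sum_\bb \beta_\bb(0) - \mu \cdot \#\{\text{bonds}\}.
\]
All the terms except $F(y)$ depend only on the type.

(i) Since $\nabla F(y) \perp \Xi$, this gradient vanishes off the wheels. On a given wheel it has the form $\nabla_i F = a + \Omega\, y^0_i$, with $\Omega$ skew-symmetric. We may take $|\Omega| \le C \max |\nabla_i F|$, the maximum being over that wheel. Move the wheel by the isometries generated by $x \mapsto a + \Omega x$. This is allowed, because the constraints are strict. Up to an element of $\Xi$, the points $y_i$ of the wheel have the velocities $a + \Omega\, y_i$, and the other points are at rest. Minimality gives
\[
0 = \sum_i \nabla_i F \cdot (\nabla_i F + \Omega\, \xi_i).
\]
The wheel has $\lesssim 1$ points and $\xi$ is exponentially small, so $\nabla_i F = 0$ on the wheel. Now Lemma \ref{L3} applies.

(ii) By Lemma \ref{L3}(iii), the quantity $\varsigma\, (\G(\Sigma) - \sum \E(\bb) + \mu \cdot \#\{\text{bonds}\})$ is the sum of $\int \varpi_y$ and of the following terms.
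\begin{itemize}
\item For each pair of points, $- \sigma_i \sigma_j\, (I - \Psi)$ if they are linked, and $- \sigma_i \sigma_j\, I$ if not, evaluated at $y_i - y_j$. By \eqref{2.3} and Lemma \ref{L7}, this is $\lesssim \min\, \{\delta,e^{- |y_i - y_j|/2}\}$.
\item For each wheel and each bar, the change in its link energy from $y^0$ to $y$. This is $\lesssim \psi(d)\, \|\xi\|_0^2 + \tau\, \|\xi\|_0 \lesssim \delta$.
\end{itemize}
Spread each of these terms evenly over the unit balls about the points of $y^0$ that it involves. Adding $\varpi_y$ and multiplying by $\varsigma$ defines $\eta_\Sigma$, and $\int_{B_\ell(x)} |\eta_\Sigma| \lesssim \delta$.

Let $\Phi'$ and $\xi'$ belong to $\Sigma'$. Let $\hat \xi$ be the restriction of $\xi$ to $\Sigma'$, and let $h = K' \dist(\cdot,P)/\ell$. The deleted points lie within $C \ell$ of $P$. Since $\Phi(\xi) = 0$, Lemma \ref{L3}(ii) shows that the component of $\Phi'(\hat \xi)$ at a point $x$ is
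\[
\lesssim \min\, \big\{1,\ \tau^{-1}\, e^{- (\dist(x,P) - C \ell)/d}\big\} \lesssim e^{-h(x)}.
\]
The contraction property then gives $\|\hat \xi - \xi'\|_h \lesssim 1$. By Lemma \ref{L2}, the points and the functions $\phi$ that belong to $\Sigma$ and $\Sigma'$ differ by $\lesssim e^{-h(x)}$ near $x$. So the left-hand side of \eqref{2.10} is
\[
\lesssim \min\, \{\delta,e^{-h(x)}\} \le \delta^{1 - \theta/4}\, e^{- \theta h(x)/4}.
\]
This proves \eqref{2.10}, since $(1 + 2 \theta)(1 - \theta/4) > 1 + \theta$.

(iii) Replace $W$ by $tW$, where $0 \le t \le 1$. The variation of $\phi$ does not contribute to $\partial_t F$, by \eqref{2.5}. Neither does that of $\xi$, since $\nabla F \perp \Xi$. Hence
\[
\partial_t\, \G = - \frac{\varsigma}{2} \int W u_y^2 \le 0.
\]
Since $|u_y(x)| \le C e^{- \dist(x,y)/d}$ and $W$ vanishes at infinity, this integral tends to zero as the centers tend to infinity, uniformly in $t$.
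\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

Let $m_k$ be the infimum of $\G$ over all structures with $k$ hubs, of all types. It is finite by Proposition \ref{P}(ii). It remains to show that $m_k$ is attained, and that the constraints are strict at a minimizer.

First we record the effect of three operations. Averaging \eqref{2.10} over $x$ gives
\[
\int |\eta_\Sigma - \eta_{\Sigma'}| \le C \tau \cdot \#P.
\]
Together with Lemma \ref{L5}, this yields the following.
\begin{itemize}
\item[(O1)] Deleting a hub increases $\G$ by at most $C \mu$. If one of the deleted bars has $|t| = 1/d$, then $\G$ decreases by at least $c\, d^3 \tau - C \mu$.
\item[(O2)] Adding an undeformed hub far from the others increases $\G$ by at most $C d\, \tau$.
\item[(O3)] Suppose that two hubs are not bonded, and that the distance between their centers lies in $[100\, \ell,101\, \ell]$. Then a bond can be added between them, with $\E(\bb) \le C d\, \tau$ for each new bar. This decreases $\G$ by at least $\mu - C d\, \tau$.
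\end{itemize}
To see (O3), approximate the two hubs within $C \ell/d$ by isometric copies of $\ell H$ with the same centers. Take the bond given by Lemma \ref{L6} for these copies, and choose the rest lengths to be the integers nearest to the actual lengths. Then (S1) and (S2) hold. The change in $\int \eta$ is $O(\tau)$, as one sees by deleting one of the two hubs from both structures.

The next lemma prevents minimizing sequences from splitting, without any lower bound on $|W|$. Two large structures may be nearly in contact at many places at once, so the place where they are joined has to be chosen with some care. The proof also fixes the constant $K$ in Proposition \ref{P}.

\begin{lemma} \label{L8}
If $\Sigma_1$ and $\Sigma_2$ are structures with $k_1 \ge 1$ and $k_2 \ge 1$ hubs, then
\[
m_{k_1 + k_2} \le \G(\Sigma_1) + \G^\infty(\Sigma_2) - \mu/2.
\]
\end{lemma}

\begin{proof}
We measure lengths in units of $\ell$. Let $P_1$ and $P_2$ be the sets of centers. Let $\nu(x)$ be the number of pairs $(a,b) \in P_1 \times P_2$ with $|a - b - x| \le 1/4$. For a constant $\gamma \ge 1$ to be chosen, let $x^\ast$ maximize $\nu(x)\, e^{\gamma x_1}$. Put
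\[
M = \nu(x^\ast) \ge 1, \qquad z = x^\ast + (100 + \tfrac34)\, e_1, \qquad K = 4 \gamma + 4.
\]
Then $\nu(x) \le M e^{- \gamma\, (x_1 - x_1^\ast)}$ for all $x$.

Translate $\Sigma_2$ by $z$, so that the pair $(a,b)$ is at distance $|a - b - z|$. The $M$ pairs counted by $\nu(x^\ast)$ are now at distances in $[100,101]$. On the ball $|x - z| \le 100$ we have $x_1 - x_1^\ast \ge 3/4$. So the number $J$ of hubs of $\Sigma_2 + z$ that are at distance less than $100$ from $P_1$ satisfies
\begin{equation} \label{3.1}
J \le C e^{- 3 \gamma/4} M.
\end{equation}
Since $\nu(x) \le M e^{\gamma\, |x - x^\ast|}$, we also have
\begin{equation} \label{3.2}
\sum_{a,\, b} e^{- K\, |a - b - z|/4} \le C_\gamma\, M.
\end{equation}

Delete these $J$ hubs from $\Sigma_2 + z$, and call the remainder $\Sigma_2'$. Then $\Sigma_1 \cup \Sigma_2'$ is a structure. At least $M - CJ$ of the $M$ pairs survive. Bond each of them as in (O3), and call the result $\Sigma$. We claim that
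\begin{equation} \label{3.3}
\int_{B_1(x)} |\eta_\Sigma - \eta_{\Sigma_1} - \eta_{\Sigma_2 + z}| \le C_\gamma\, \tau\, e^{- K \max\, \{\dist(x,P_1),\, \dist(x,P_2 + z)\}}.
\end{equation}
The bound in terms of $P_2 + z$ follows by applying \eqref{2.10} to $\eta_\Sigma - \eta_{\Sigma_1}$ and to $\eta_{\Sigma_2 + z}$. The bound in terms of $P_1$ follows by applying it to $\eta_\Sigma - \eta_{\Sigma_2'}$, to $\eta_{\Sigma_2 + z} - \eta_{\Sigma_2'}$, and to $\eta_{\Sigma_1}$. This proves \eqref{3.3}.

Now $\max\, \{|x - a|,|x - b - z|\} \ge \frac12\, |x - a| + \frac14\, |a - b - z|$. So \eqref{3.2} and \eqref{3.3} give
\[
\int |\eta_\Sigma - \eta_{\Sigma_1} - \eta_{\Sigma_2 + z}| \le C_\gamma\, \tau M.
\]
Finally, add $J$ hubs as in (O2). Counting the bonds and bars that were deleted and added, we obtain
\[
m_{k_1 + k_2} \le \G(\Sigma_1) + \G(\Sigma_2 + z) - \mu M + C \mu J + C d\, \tau M + C_\gamma\, \tau M,
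\]
where $C$ does not depend on $\gamma$. By \eqref{3.1}, we can fix $\gamma$ so that $C J \le M/4$. For large $d$, the last two terms add up to at most $\mu M/4$. Since $\G(\Sigma_2 + z) \le \G^\infty(\Sigma_2)$ by Proposition \ref{P}(iii), the lemma follows.
\end{proof}

We now fix $d$, depending only on $N$ and $p$, so large that all of the above holds.

\begin{lemma} \label{L9}
For every $k \ge 1$, the infimum $m_k$ is attained.
\end{lemma}

\begin{proof}
Take a minimizing sequence $\Sigma^j$ of a fixed type, along which each center either stays bounded or tends to infinity. If all the centers tend to infinity, then Proposition \ref{P}(iii) gives
\[
\G(\Sigma^j + z) \le \G^\infty(\Sigma^j) = \G(\Sigma^j) + o(1)
\]
for all $z$. So, after translating and passing to a further subsequence, we may assume that some center stays bounded.

Let $\Sigma^j_1$ consist of the hubs that stay bounded, and let $\Sigma^j_2$ consist of the others. There are no bonds between these two parts. Applying \eqref{2.10} as in \eqref{3.3}, and then Proposition \ref{P}(iii), we get
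\[
\G(\Sigma^j) = \G(\Sigma^j_1) + \G(\Sigma^j_2) + o(1) = \G(\Sigma^j_1) + \G^\infty(\Sigma^j_2) + o(1).
\]
If $\Sigma^j_2$ is not empty, then Lemma \ref{L8} gives $m_k \ge m_k + \mu/2$, which is absurd. So all the hubs stay bounded, and a subsequence of the isometries converges. The conditions (S2) and (S3) are closed and $\G$ is continuous, so the limit is a minimizer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $\varepsilon = e^{-2d}$, and let $\Sigma$ attain $m_k$. If some bar has $|t| = 1/d$, delete a hub to which it is attached and add a new hub far away. By (O1) and (O2), this lowers $\G$ by at least $c\, d^3 \tau - C d^2 \tau > 0$, which is impossible. If two hubs are not bonded and their centers are exactly $100\, \ell$ apart, then (O3) lowers $\G$, which is also impossible. So the inequalities in (S2) and (S3) are strict, and Proposition \ref{P}(i) gives a solution $u = u_y$ of \eqref{2.1}.

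By Lemma \ref{L2}, $u$ is uniformly close to $\sigma_i\, w(\cdot - y_i)$ on $B_1(y_i)$, and $|u(x)| \le C e^{- \dist(x,y)/d}$. Both signs occur on the outer sides of the wheels, so $u$ changes sign. Since $d$ is now fixed, the number of points of $y$ lies between $k$ and $Ck$. Hence $|u|_p^p$ is comparable to $k$. Thus $u/|u|_p \in \M$ is an eigenfunction whose eigenvalue $|u|_p^{p-2}$ is comparable to $k^{(p-2)/p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The substitution $u(x) = \omega^{1/(p-2)}\, v(\sqrt{\omega}\, x)$ turns the equation into \eqref{2.1}, with $W$ replaced by $W_\omega(x) = \omega^{-1}\, W(x/\sqrt{\omega})$. We have $[W_\omega] \le |B_1|^{1/q}\, |W|_\infty/\omega$. So Theorem \ref{T1} applies whenever $\omega > |B_1|^{1/q}\, |W|_\infty/\varepsilon$.
\end{proof}

\end{document}
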